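# Provable Machine-Learning Studies on Ferromagnetic Spin Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiina, Mori, Okabe and Lee found numerically that a neural network fed with correlation configurations separates the disordered, Berezinskii-Kosterlitz-Thouless (BKT) and ordered phases, and that training on one model can carry over to another. We prove both statements for a modified input, in which the distance $L/2$ is replaced by a slowly growing range of distances. The result holds for all nearest-neighbor ferromagnets of Ginibre type in any dimension $d$, including the Potts, clock and XY models. Inside each phase, the network labels a single snapshot with error probability $\exp(-L^{d-o(1)})$. The exponent $d$ is optimal, whereas a linear readout of the distance-$L/2$ configuration errs with probability at least $\exp(-CL^{d-1})$. Three snapshots of the two-dimensional Ising model suffice as training data for all these models. The main tool is a lower-tail inequality that needs neither mixing nor a cluster representation.

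---

Carrasquilla and Melko [1] showed that a neural network can read the phase of a spin model from its configurations. Shiina, Mori, Okabe and Lee [2] replaced the spins by their correlations at distance $L/2$, where $L$ is the system size. They separated the three phases of the two-dimensional (2D) 6-state clock model, and transferred trained networks between two Potts models and between two clock models.

Later studies have extended this approach to other lattices [3], reduced the prior knowledge needed [4], and reused one network for several models [5]; see Ref. [6] for a review. Their evidence is numerical. On the theoretical side, Arnold and Schäfer [7] derived the optimal output for inputs that occur in the training distribution. Rigorous guarantees exist for gapped quantum phases [8,9], while recognizing a general classical phase can be computationally hard [10]. We know of no earlier guarantee that covers the three-phase problem or transfer between models.

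In this study, we give such a guarantee. First, we show that pooled correlations of one snapshot determine the infinite-volume correlation function, up to a small shift in temperature and with an explicit error bound. This holds at every temperature, including critical phases and first-order transitions. Second, we show that every network with small training cost on this input classifies the phases of every model in the class, with the optimal error exponent. All results are analytical, and no simulations are reported.

## Model

We consider spins $\theta_i$ on a $d$-dimensional torus of side $L$, with $d\ge2$. They take values in the $q$ multiples of $2\pi/q$, or in the whole circle. The Hamiltonian is

$$
H=-\sum_{\langle ij\rangle}V(\theta_i-\theta_j),\qquad V(u)=\sum_{n\ge0}v_n\cos nu, \tag{1}
$$

with $v_n\ge0$, $\sum_n v_n=1$ and $v_1>0$. We write $\beta=1/T$. The choice $V=\cos$ gives the Ising, clock and XY models. The choice $v_0=\dots=v_{q-1}=1/q$ gives the $q$-state Potts model.

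Let $G_\beta(k)$ be the infinite-volume limit, with free boundaries, of $\langle\cos(\theta_i-\theta_j)\rangle$ for two sites at distance $k$ along an axis. By Ginibre's inequality [11], this limit exists and increases with $\beta$.

Since $e^{\beta V}$ has nonnegative Fourier coefficients, the transfer matrix of a bar with free sides is positive semidefinite. Letting the bar widen gives $G_\beta(k)=\int_0^1t^k\,d\nu(t)$ for a probability measure $\nu$. Thus $G_\beta(k)$ is nonincreasing in $k$, the limit $1/\xi=-\lim_k k^{-1}\ln G_\beta(k)$ exists, and $G_\beta(k)\le e^{-k/\xi}$.

There are three possibilities:

- **disordered:** $\xi<\infty$;
- **intermediate:** $\xi=\infty$ and $G_\beta(k)\to0$;
- **ordered:** $\lim_kG_\beta(k)>0$.

By monotonicity, there are temperatures $0\le T_1\le T_2$ such that the model is ordered for $T<T_1$, intermediate for $T_1<T<T_2$, and disordered for $T>T_2$.

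We call the decay *algebraic* if $ck^{-\eta_+}\le G_\beta(k)\le Ck^{-\eta_-}$ for all $k\ge1$, with positive constants. This is the behavior of a BKT phase.

## Correlation configuration

The correlation configuration at distance $k$ and its spatial mean are

$$
g_i(k)=\frac1d\sum_{a=1}^d\cos(\theta_i-\theta_{i+k\hat e_a}),\qquad \bar g(k)=L^{-d}\sum_ig_i(k). \tag{2}
$$

For the Potts model, the thermal average of the cosine equals that of the Potts correlation used in Ref. [2].

The choice $k=L/2$ of Ref. [2] has a cost: a few domain walls can erase the signal.

**Proposition 1.** *Let $L$ be even. Suppose that a classifier reads $\{g_i(L/2)\}$, and that the set of inputs it labels "ordered" is convex and excludes the zero input. At every temperature, it answers "not ordered" with probability at least $q^{-1}\exp(-4d\beta L^{d-1})$. For continuous spins, $q$ is replaced by 2.*

*Proof.* Cut the torus into $2^d$ cubes of side $L/2$, colored as a checkerboard. Rotate all black spins by $\alpha$, a multiple of $2\pi/q$. Every pair entering $g_i(L/2)$ has one site of each color, so the $q$ resulting inputs average to zero. By convexity, at least one of them is not labeled ordered. Each rotation affects $2dL^{d-1}$ bonds, so it changes the Boltzmann weight by a factor of at most $\exp(4d\beta L^{d-1})$. A union bound over $\alpha$ gives the claim. ∎

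This covers a positive threshold on $\bar g(L/2)$, and any linear softmax readout that does not call the zero input ordered. It does not cover arbitrary networks with hidden layers.

We instead use all distances up to a range $r\ll L$, and pool them:

$$
Y=\max\Big\{0,\ \min_{1\le k\le r}\bar g(k)\Big\}. \tag{3}
$$

Computing $Y$ takes $O(rL^d)$ operations and does not require $V$ or $T$.

**Theorem 1.** *Consider any model (1). Let $0<\delta<\beta$, $0<\varepsilon<1$ and $r\ge1$, and put*

$$
R=1+r\left\lceil\frac{2d(\beta+\delta)\,r}{v_1\,\delta\,\varepsilon^6}\right\rceil,\qquad N=\left\lfloor\frac L{R+1}\right\rfloor^d .
$$

*A single equilibrium snapshot at inverse temperature $\beta$ satisfies*

$$
G_{\beta-\delta}(r)-3\varepsilon\ \le\ Y\ \le\ G_{\beta+\delta}(r)+3\varepsilon \tag{4}
$$

*with probability at least $1-(r+1)\exp(-N\varepsilon^4/2)$.*

The proof is in the supplementary information. No uniqueness of the Gibbs state is assumed, and the required size is polynomial in $r$, $1/\varepsilon$ and $1/\delta$.

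## Machine-Learning Study

We pass $Y$ through a fixed activation. Choose $r=r(L)\to\infty$ and $s=s(L)\to\infty$ with $s=o(\ln r)$ and $s\ln r=o(\ln L)$. An example is $r=\lfloor e^{\sqrt{\ln L}}\rfloor$ and $s=\sqrt{\ln r}$. Let $\hat\eta$ be the effective exponent $-\ln Y/\ln r$, clipped to $[1/s,s]$, and set

$$
z=\frac{\ln\hat\eta}{\ln s}\in[-1,1]. \tag{5}
$$

The next result shows that the limit of $z$ depends only on the phase. Put $z^*=1,0,-1$ in the disordered, intermediate and ordered phases, respectively.

**Proposition 2.** *For every $\rho>0$, the bound*

$$
\mathbb P(|z-z^*|>\rho)\le\exp(-L^{d-o(1)}) \tag{6}
$$

*holds in each of the following cases.*

*(a) The activation is (5), the model is any model (1), and either $T<T_1$, or $T>T_2$, or $T$ lies strictly between two temperatures with algebraic decay.*

*(b) The activation is (5), and $T$ is the critical temperature of the 2D Potts model with $q\le4$ or of the 2D 4-state clock model. Here $z^*=0$.*

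*(c) A countable family of models (1) is given, and (5) is replaced by one suitable activation, common to the whole family. The temperature is any $T\ne T_1,T_2$.*

*In (a) and (c), the bound is uniform on compact intervals of such temperatures.*

*Proof.* (a) Fix $\delta$ so that $\beta\pm\delta$ are of the same type as $\beta$. On a compact interval, one $\delta$ serves throughout. Apply Theorem 1 with $\varepsilon=r^{-s}/4$. Then $r$, $1/\varepsilon$ and $R$ are $L^{o(1)}$, so (4) fails with probability at most $\exp(-L^{d-o(1)})$. Assume (4) and let $L$ be large.

- In the disordered phase, $G_{\beta+\delta}(r)\le\varepsilon$. Hence $Y\le r^{-s}$ and $z=1$.
- In the ordered phase, $Y$ is bounded below by a positive constant, while $r^{-1/s}\to0$. Hence $z=-1$.
- In the algebraic case, $\hat\eta$ stays in a fixed compact subset of $(0,\infty)$. Hence $z=O(1/\ln s)$.

(b) For the critical random-cluster model with $1\le q\le4$, the probability of crossing a rectangle of fixed shape is bounded away from 0 and 1. This is uniform in the scale and in boundary conditions at macroscopic distance [12].

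By the usual gluing of crossings, two central sites of a box of side $8r$ have the following correlations. With free boundaries, the correlation is at least $cr^{-\eta_+}$ at all distances $k\le r$. With wired boundaries, it is at most $Cr^{-\eta_-}$ at distance $r$. The same holds for the 4-state clock model, which consists of two independent Ising models.

Lemma 2 below, with $t=cr^{-\eta_+}/2$, now gives $cr^{-\eta_+}/2\le Y\le2Cr^{-\eta_-}$, except with probability $\exp(-L^{2-o(1)})$. Hence $z\to0$.

(c) List as $G^{(1)},G^{(2)},\dots$ the functions $G_\beta$ of all models in the family at all rational $\beta$ with $T_1<1/\beta<T_2$. Add the function $1/r$ so that the list is nonempty. Each entry tends to zero and is $e^{-o(r)}$.

Let $\ell_r$ and $u_r$ be the minimum and maximum of $G^{(n)}(r)$ over $n\le n(r)$. If $n(r)\to\infty$ slowly enough, then $u_r\to0$ and $\ell_r=e^{-o(r)}$. Take $r=\lfloor\ln L\rfloor$, and set $z=1$ if $Y<\ell_r/2$, $z=-1$ if $Y>2u_r$, and $z=0$ otherwise.

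Apply Theorem 1 with $\varepsilon=\ell_r/8=L^{-o(1)}$. In the disordered phase, $G_{\beta+\delta}(r)=o(\ell_r)$. In the intermediate phase, monotonicity in $\beta$ puts $G_{\beta\pm\delta}(r)$ in $[\ell_r,u_r]$ for large $r$. In the ordered phase, $G_{\beta-\delta}(r)$ stays bounded away from zero. In each case, (4) gives $z=z^*$ for large $L$. ∎

Fix one of these activations. We call a pair consisting of a model and a temperature *admissible* if Proposition 2 applies to it.

We feed $z$ to a fully connected network with one hidden layer of at least two ReLU units and a softmax output for the three phases. As in Ref. [2], the cost is a cross-entropy with $L2$ regularization:

$$
\mathcal C(\omega)=\frac13\sum_{\text{phases}}(\text{mean cross-entropy in that phase})+\kappa\|\omega\|^2 .
$$

Here $\omega$ collects all weights and biases, and $0<\kappa\le1/2000$ is fixed.

The training set contains at least one labeled snapshot from each phase, and at most polynomially many in $L$. The snapshots have side $L$ and come from finitely many fixed admissible pairs. Let $d_0$ be the lowest dimension among them.

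**Theorem 2.** *With probability at least $1-\exp(-L^{d_0-o(1)})$ over the training set, there are weights with $\mathcal C(\omega)\le1/6$, and all such weights have the following property. For every admissible pair, in any dimension $d$, the network mislabels a single snapshot with probability at most $\exp(-L^{d-o(1)})$.*

The test model need not occur in the training set, and training need not reach a minimum.

*Proof.* By (6) and a union bound, all training inputs lie within $\kappa$ of their values $z^*$, with the stated probability.

Take the two hidden units $\mathrm{ReLU}(\pm4z)$ and the three logits

$$
4\,\mathrm{ReLU}(4z)-8,\qquad 0,\qquad 4\,\mathrm{ReLU}(-4z)-8 .
$$

On every training input, the correct logit leads by at least 4. Also, $\|\omega\|^2=192$. Therefore $\mathcal C\le2e^{-4}+192\kappa<1/6$.

Now let $\omega$ be any weights with $\mathcal C(\omega)\le1/6$. Each phase has a training input with cross-entropy at most $1/2$. At that input, the correct logit exceeds each other logit by at least $-\ln(e^{1/2}-1)>0.43$.

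Write $w_j$ and $W_{cj}$ for the input and output weights. The difference of logits $c$ and $c'$ is Lipschitz in $z$, with constant at most

$$
\sum_j(|W_{cj}|+|W_{c'j}|)\,|w_j|\le\|\omega\|^2\le\frac1{6\kappa}.
$$

A test input with $|z-z^*|\le\kappa$ is within $2\kappa$ of the selected training input of its phase. Its lead is therefore at least $0.43-1/3>0$, and (6) completes the proof. ∎

If the training set contains only two phases and the cost averages over those two, the same proof gives the theorem for those phases.

The exponent $d$ cannot be improved by any method. The Gibbs density relative to the uniform measure is at least $\exp(-2d\beta L^d)$. Take two temperatures of one model in different phases, with $\beta$ the larger inverse temperature. Every configuration is mislabeled for at least one of them, so the two error probabilities sum to at least $\exp(-2d\beta L^d)$.

We now apply these results, starting with the Potts models. For all $q\ge2$ and $d\ge2$, correlations decay exponentially above $T_c$ [13], and there is long-range order below $T_c$ [14]. Hence every $T\ne T_c$ is admissible. A network trained on the 3-state model thus classifies the 5-state model, and conversely. These are the two Potts transfers observed in Ref. [2], and they hold here for every pair of values of $q$ and every pair of dimensions.

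We next consider the clock models. They form a countable family, so case (c) covers every temperature other than $T_1$ and $T_2$, for all $q$ at once. In any compact temperature range, the points where a label is predicted with probability 50% can accumulate only at $T_1$ and $T_2$. Both transition temperatures are thus estimated consistently, independently of the training windows. The explicit activation (5) suffices wherever the intermediate phase is algebraic. Such a phase is known to exist in 2D for large $q$ [15].

For the 2D XY model, the decay is exponential for $\beta<\beta_c$, and $G_\beta(k)\ge1/(8k)$ for $\beta\ge\beta_c$ [16]. A power-law upper bound holds at every temperature [17]. Hence (5) covers all $\beta\ne\beta_c$.

In this model, Theorem 1 also gives a resolution. Take $r=\lfloor L^{1/50}\rfloor$, $\delta=1/r$ and $\varepsilon=r^{-2}/4$, and answer "BKT" when $Y>r^{-2}$. For $\beta$ in a compact range, $R=O(r^{15})$ and $N\varepsilon^4\ge cL^2r^{-38}$. Thus (4) fails with probability below $e^{-L}$ for large $L$.

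Given (4), the answer is correct if $\beta\ge\beta_c+\delta$, or if $\xi(\beta+\delta)\le r/(3\ln r)$. A recent preprint [18] proves that $\sqrt{\beta_c-\beta}\,\ln\xi(\beta)$ has a finite positive limit as $\beta\uparrow\beta_c$. With this input, one snapshot is labeled correctly outside a window of width $O(1/\ln^2L)$. This is the order of the usual finite-size shift at a BKT transition [6].

Finally, Ref. [2] observed that a network trained on the 6-state clock model labels a narrow region around $T_c$ of the 4-state model as BKT. Cases (a) and (b) prove the corresponding statement for our network: the label at $T_c$ is "intermediate", and the region carrying this label shrinks to $T_c$.

Case (b) also gives transfer in the opposite direction.

**Corollary.** *Use the activation (5), and train on three snapshots of the 2D Ising model, taken above, at and below $T_c$. Then Theorem 2 applies. The network classifies the disordered, algebraic and ordered phases of every model (1), in every dimension, although its training model has no BKT phase.*

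## Summary and discussion

We have proved that correlation configurations support three-phase classification and transfer between models. One snapshot suffices, the error exponent is optimal, and the result holds for the whole class (1). Most of the work is done by the input: after pooling and activation, all models give the same three limiting values.

The results have several limits.

- They concern the input (3) and a designed activation, rather than the network trained in Ref. [2].
- Theorem 2 is asymptotic, and $z$ converges very slowly in the algebraic case. We make no claim of better accuracy at the sizes $L\le64$ used in Ref. [2].
- Since $r=L^{o(1)}$, we do not obtain the $L^{-1/\nu}$ resolution observed there at second-order transitions.
- The activation in case (c) is not explicit.
- We do not prove that $T_1<T_2$ for the 5- or 6-state clock model.

It would be useful to find an input with the same guarantees and better finite-size resolution. Frustrated models, where Ginibre's inequality fails, need a different argument.

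## Supplementary information

### Correlation inequalities

Consider a finite graph with weight $\exp\sum_eK_eV(\nabla_e\theta)$, where $K_e\ge0$. We allow one extra site whose spin is fixed at 0. For an integer vector $A$, write

$$
f(A)=\langle\cos A\cdot\theta\rangle=\langle e^{\mathrm iA\cdot\theta}\rangle .
$$

Let $\mathcal P$ be the set of absolutely convergent sums of functions $\cos A\cdot\theta$ with nonnegative coefficients. It is closed under products, exponentials and integration over spins.

**Lemma 1.** *Let $f$ and $f'$ correspond to couplings $K\ge K'\ge0$, and put $\Delta=f-f'$. For all $A$ and $M$,*

$$
0\le f'(A)\le f(A), \tag{S1}
$$

$$
f(M)^2f(A)^2\le f(M+A)\,f(M-A), \tag{S2}
$$

$$
\big[f(M)f'(A)-f'(M)f(A)\big]^2\le\Delta(M+A)\,\Delta(M-A). \tag{S3}
$$

These inequalities are essentially known. Equation (S1) is due to Ginibre [11]. Equation (S2) is the inequality of Regev and Stephens-Davidowitz for lattice Gaussians [19], which Price carried over to finite abelian groups [20]. Equation (S3) is a variant of inequalities of Lebowitz [21] and of Messager, Miracle-Solé and Pfister [22]. We give one proof of all three, using Ginibre's duplication.

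*Proof.* Take independent samples $\theta$ and $\theta'$ with couplings $K$ and $K'$. Substitute $\theta=\phi-\psi$ and $\theta'=\phi+\psi$.

For continuous spins, $\phi_i$ and $\psi_i$ run over the circle. For discrete spins, they run over the multiples of $\pi/q$, with the factor $(1+\cos q\phi_i\cos q\psi_i)/2$ enforcing that $\phi_i-\psi_i$ is a multiple of $2\pi/q$. In both cases the substitution is a surjective homomorphism, so it preserves the uniform measure.

On each bond,

$$
KV(u-u')+K'V(u+u')=\sum_nv_n\big[(K+K')\cos nu\cos nu'+(K-K')\sin nu\sin nu'\big].
$$

All coefficients are nonnegative. Expanding the exponentials writes the joint weight as $\sum_\alpha w_\alpha(\phi)w_\alpha(\psi)$ with real functions $w_\alpha$. Hence

$$
B(F_1,F_2)=\mathbb E\big[F_1(\phi)\overline{F_2(\psi)}\big]
$$

is a positive semidefinite Hermitian form.

Put $\chi_X(\phi)=e^{\mathrm iX\cdot\phi}$ and $S_X(\phi)=\sin X\cdot\phi$. Direct substitution gives

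$$
B(\chi_X,\chi_X)=f(X),\qquad B(\chi_{M+A},\chi_{M-A})=f(M)f'(A),
$$

$$
2B(S_X,S_X)=\Delta(X),\qquad 2B(S_{M+A},S_{M-A})=f(M)f'(A)-f'(M)f(A).
$$

Positivity gives $f\ge0$ for all nonnegative couplings, and $\Delta\ge0$. The Cauchy-Schwarz inequality gives (S3) and, on taking $K'=K$, (S2). ∎

By (S2), $f(M+A)+f(M-A)\ge2f(M)f(A)$. This is Ginibre's second inequality:

$$
\langle F\cos A\cdot\theta\rangle\ge\langle F\rangle\langle\cos A\cdot\theta\rangle\qquad(F\in\mathcal P). \tag{S4}
$$

Freezing a spin at 0 is the limit of an infinite coupling to the extra site. By (S1), it can only increase $\langle F\rangle$ for $F\in\mathcal P$.

Let $\Lambda$ be a box of side $R$ containing the sites $i$ and $j=i+k\hat e_1$. Write $\gamma^{\rm f}(k)$ for their correlation with free boundaries. Write $\gamma^{\rm w}(k)$ for their correlation with wired boundaries, meaning that all outside spins are 0. Both increase with $\beta$, and

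$$
0<\gamma^{\rm f}(k)\le G_\beta(k)\le\gamma^{\rm w}(k). \tag{S5}
$$

### Tail bounds

An upper tail follows directly from Ginibre's inequality. A lower tail does not, because the natural tilt $e^{-\lambda\cos u}$ is antiferromagnetic. The new step is to add a small second harmonic that restores positivity.

**Lemma 2.** *Let $N=\lfloor L/(R+1)\rfloor^d$ and $0<t\le1$. Write $\gamma=\gamma^{\rm f}(k)$ and $\gamma^{\rm w}=\gamma^{\rm w}(k)$. On the torus,*

$$
\mathbb P\big(\bar g(k)\le\gamma-t\big)\le e^{-N\gamma^2t^2/8},\qquad \mathbb P\big(\bar g(k)\ge\gamma^{\rm w}+t\big)\le e^{-Nt^2/2}.
$$

*Proof.* Assume $N\ge1$. Write $u=\theta_i-\theta_j=A\cdot\theta$, and define

$$
h=1-\lambda\cos u+\mu\cos2u,\qquad\lambda=\frac{\gamma^2t}4,\qquad\mu=\frac{\lambda^2}{4\gamma^2}.
$$

Since $\mu\le\lambda/16$, we have $|h-1|\le17\lambda/16<1/2$.

We first show that $Wh\in\mathcal P$, where $W$ is the Boltzmann weight of the free box. Up to normalization, the Fourier coefficients of $W$ are the numbers $f(M)$, and $f(A)=\gamma$. Applying (S2) with $M\pm A$ in place of $M$ gives

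$$
\lambda f(M\pm A)\le\frac\lambda\gamma\sqrt{f(M)f(M\pm2A)}\le f(M)+\mu f(M\pm2A).
$$

The Fourier coefficient of $Wh$ at $M$ is therefore

$$
\frac12\sum_\pm\big[f(M)-\lambda f(M\pm A)+\mu f(M\pm2A)\big]\ge0 ,
$$

as required.

Next, place $N$ translates of $\Lambda$ in the torus, separated by at least one layer of sites. Denote the copies of $W,h,u$ by $W_p,h_p,u_p$, and the weight of all remaining bonds by $W_0$. For $1\le p\le N$, set

$$
F_p=W_0\prod_{p'<p}(W_{p'}h_{p'})\prod_{p'>p}W_{p'} .
$$

This function is strictly positive and belongs to $\mathcal P$. So does its integral $\bar F_p$ over the spins outside box $p$. By (S4) in the free box, and by $\cos2u_p\le1$,

$$
\frac{\langle h_1\cdots h_p\rangle}{\langle h_1\cdots h_{p-1}\rangle}=\frac{\langle\bar F_ph_p\rangle^{\rm f}}{\langle\bar F_p\rangle^{\rm f}}\le1-\lambda\gamma+\mu .
$$

Hence $\langle h_1\cdots h_N\rangle\le\exp[N(\mu-\lambda\gamma)]$.

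For $|y|\le1/2$ we have $\ln(1+y)\ge y-y^2$, so $\ln h\ge-\lambda\cos u-\mu-(17\lambda/16)^2$. Put $X=N^{-1}\sum_p\cos u_p$. Since $2\mu+(17\lambda/16)^2\le2\lambda^2/\gamma^2$, we obtain

$$
\langle e^{-\lambda NX}\rangle\le\exp\big[N(-\lambda\gamma+2\lambda^2/\gamma^2)\big]. \tag{S6}
$$

For the other tail, note that $e^{tNX}\in\mathcal P$. Freezing all spins outside the boxes increases its mean and makes the boxes independent. Hoeffding's lemma for a variable in $[-1,1]$ then gives

$$
\langle e^{tNX}\rangle\le\big(\langle e^{t\cos u}\rangle^{\rm w}\big)^N\le\exp\big[N(t\gamma^{\rm w}+t^2/2)\big]. \tag{S7}
$$

Finally, the average of $X$ over all translations of the torus and cyclic permutations of the axes is exactly $\bar g(k)$. By Jensen's inequality, (S6) and (S7) hold with $\bar g(k)$ in place of $X$. Markov's inequality gives both claims. ∎

### Free and wired boundaries

It remains to compare the two box correlations. The following lemma is a quantitative form of the argument that equal energies imply equal correlations [21,22].

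**Lemma 3.** *Let $0<\beta_1<\beta_2=\beta_1+\delta$ and $0<\varepsilon<1$. Let $R=mr+1$, with an integer $m\ge2d\beta_2r/(v_1\delta\varepsilon^6)$. There are $\beta'\in[\beta_1,\beta_2]$ and a site $i$, with $i$ and $i+r\hat e_1$ in $\Lambda$, such that at $\beta'$*

$$
\gamma^{\rm w}(k)-\gamma^{\rm f}(k)\le\varepsilon
$$

*for every $1\le k\le r$ with $G_{\beta'}(k-1)\ge\varepsilon$.*

*Proof.* Let $D(\beta)=\ln(Z^{\rm w}/Z^{\rm f})$ be the logarithm of the ratio of the partition functions. Then $D(0)=0$. The box has $2dR^{d-1}$ boundary bonds, so $D(\beta_2)\le2d\beta_2R^{d-1}$.

For an inner bond $e$, let $\Delta_e$ be the wired mean of $\cos\nabla_e\theta$ minus its free mean. By (S1), every harmonic on every bond contributes a nonnegative term to $dD/d\beta$. Thus $dD/d\beta\ge v_1\sum_e\Delta_e\ge0$. The mean value theorem gives $\beta'\in[\beta_1,\beta_2]$ at which

$$
\sum_e\Delta_e\le\frac{2d\beta_2R^{d-1}}{v_1\delta}.
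$$

The inner bonds parallel to $\hat e_1$ split into $mR^{d-1}$ straight segments of $r$ bonds each. On one segment, the sum of the $\Delta_e$ is at most $\varepsilon^6/r$. Let $i$ be its first site, and let $\Delta_1,\dots,\Delta_r$ be its values in order. The Cauchy-Schwarz inequality gives $\sum_n\sqrt{\Delta_n}\le\varepsilon^3$.

Put $a_n=\gamma^{\rm w}(n)$ and $b_n=\gamma^{\rm f}(n)$, with $a_0=b_0=1$. Apply (S3) to the pairs at distances $n$ and $n-1$ from $i$. Then $M-A$ corresponds to the $n$th bond, and $\Delta(M+A)\le1$. Hence

$$
|a_nb_{n-1}-a_{n-1}b_n|\le\sqrt{\Delta_n}.
$$

With $x_n=1-b_n/a_n\ge0$, this implies

$$
a_n-b_n=a_nx_n\le a_nx_{n-1}+\frac{\sqrt{\Delta_n}}{a_{n-1}} .
$$

If $G_{\beta'}(k-1)\ge\varepsilon$, then $a_n\ge\varepsilon$ for all $n<k$, by (S5) and the monotonicity of $G_{\beta'}$. For these $n\ge1$, we get $x_n\le x_{n-1}+\varepsilon^{-2}\sqrt{\Delta_n}$. At $n=k$, we use $a_k\le1$ instead. Together,

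$$
a_k-b_k\le\varepsilon^{-2}\sum_{n\le k}\sqrt{\Delta_n}\le\varepsilon .\qquad∎
$$

### Proof of Theorem 1

The value of $R$ in Theorem 1 satisfies the hypothesis of Lemma 3 on both $[\beta-\delta,\beta]$ and $[\beta,\beta+\delta]$.

*Lower bound.* Since $Y\ge0$, we may assume $G_{\beta-\delta}(r)>3\varepsilon$. Apply Lemma 3 on $[\beta-\delta,\beta]$. Its condition holds for all $k\le r$, so

$$
\gamma^{\rm f}_\beta(k)\ge\gamma^{\rm f}_{\beta'}(k)\ge\gamma^{\rm w}_{\beta'}(k)-\varepsilon\ge G_{\beta-\delta}(r)-\varepsilon>2\varepsilon .
$$

By Lemma 2 with $t=\varepsilon$, each of the $r$ inequalities $\bar g(k)\ge G_{\beta-\delta}(r)-2\varepsilon$ fails with probability at most $e^{-N\varepsilon^4/2}$.

*Upper bound.* Apply Lemma 3 on $[\beta,\beta+\delta]$. Let $k$ be the first distance up to $r$ with $G_{\beta'}(k)<\varepsilon$, and let $k=r$ if there is none. Then $G_{\beta'}(k-1)\ge\varepsilon$ and $G_{\beta'}(k)\le G_{\beta+\delta}(r)+\varepsilon$. Therefore

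$$
\gamma^{\rm w}_\beta(k)\le\gamma^{\rm w}_{\beta'}(k)\le\gamma^{\rm f}_{\beta'}(k)+\varepsilon\le G_{\beta+\delta}(r)+2\varepsilon .
$$

By Lemma 2 with $t=\varepsilon$, we have $\bar g(k)\le G_{\beta+\delta}(r)+3\varepsilon$, except with probability $e^{-N\varepsilon^2/2}\le e^{-N\varepsilon^4/2}$. The same bound then holds for $Y$.

A union bound over these $r+1$ events proves (4). ∎
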